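# A Jury Theorem for Repeated Nonbinding Polls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonbinding elections, in which many voters hold noisy signals and a decision maker sees their tally and then acts as she likes. A single such vote is known to fail. Its symmetric equilibria carry no information when the conflict of interest is large (Levit and Malenko 2011; Battaglini 2017), and they never aggregate information if the two sides disagree in an intermediate state (Chen 2026). Known remedies add commitment, a mediator, participation costs or private communication. We show that it suffices to repeat the same yes/no secret ballot, with every tally public. For any finite set of states and any conflict, $O(n)$ polls of $n$ like-minded voters admit a symmetric sequential equilibrium that, with probability $1-e^{-\Omega(n)}$, makes the right decision in every state where the two sides agree. More generally, repeated polls approximate every strictly obedient decision rule that the voters strictly prefer to the uninformed decision. With two states and a large conflict $C$, only $O(\log C)$ polls are needed, however large $n$ is, and the error is within a factor independent of $n$ of the error with all signals public. In this regime both secrecy and repetition are necessary.

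## 1 Introduction

Can a vote inform a decision that it does not control? Petitions, advisory referendums and shareholder resolutions all produce a tally and leave the choice to someone else. Suppose that a town council must decide whether to build a flood barrier. Each resident has a noisy impression of whether the barrier is needed. The council and the residents would agree if they knew the answer, but the council minds an unnecessary barrier more than the residents do. It can poll them, but it cannot promise to follow the result.

If the vote were binding, a large electorate would reach the right decision even with strategic voters [Feddersen and Pesendorfer 1997]. For nonbinding votes, the known results are negative. Levit and Malenko [2011] and Battaglini [2017] show that communication unravels completely once the conflict is large relative to the precision of one signal. Chen [2026] adds an intermediate state in which the two sides want different things. If this state has any positive probability, no sequence of symmetric equilibria reaches the right decision even in the states where everybody agrees.

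**Example 1 (Failure of a single poll).** The barrier is needed with probability $1/2$, and each impression is correct with probability $2/3$. A needed barrier is worth $1$ to everybody. An unnecessary one costs the council $1$ and each resident $1/5$. If an odd number of residents report their impressions, the council follows the majority. A resident then matters only when the others are tied. In that event, a resident with a negative impression values the barrier at $\frac13-\frac23\cdot\frac15>0$, so he votes for it anyway. ∎

The existing remedies change the institution. They let the decision maker commit [Gerardi et al. 2009], bring in a trusted mediator [Chen 2026], make participation costly [Ekmekci and Lauermann 2024], or let voters pool their signals in private [Wolinsky 2002; Battaglini 2017]. This leaves a basic question open.

> **Can costless, nonbinding votes with public tallies aggregate information whatever the conflict of interest?**

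### 1.1 Our Contribution

We answer the question positively. Our only change to the game is that the poll is held several times before the decision.

Our main result is a jury theorem with no restriction on the conflict (Theorem 1). The repeated poll has a symmetric sequential equilibrium whose error is exponentially small in the number of voters. This covers both the large-conflict model and Chen's model. It follows from a more general result, which says that repeated polls approximate any decision rule that the decision maker strictly wants to obey and that the voters strictly prefer to her uninformed choice (Theorem 2). The equilibria are exact, the horizon is finite, and we make no computational assumptions.

With two states and a large conflict $C$, we show that $O(\log C)$ rounds suffice for all large electorates (Theorem 3). All but $O(\log C)$ voters report their signals in the first round, and later rounds matter only after a narrow defeat. The error has the same exponential rate as if all signals were public.

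We also show that neither ingredient can be dropped when the conflict is large. If messages carry the voters' names, no finite number of rounds transmits anything (Proposition 1). A single secret ballot fails to aggregate information even with asymmetric strategies (Proposition 2).

### 1.2 Related Work and Discussion

Wolinsky [2002] and Morgan and Stocken [2008] study a decision maker who consults many imperfectly informed senders. Our model is the binary-signal model of Chen [2026], which is the closest work and takes Levit and Malenko [2011] and Battaglini [2017] as its two-state benchmark. Chen restores efficiency with a committed mediator, whereas we use only the poll. Best et al. [2025] study mediators when signals are unconditionally independent. Our Lemma 1 adapts the mechanism of Gerardi et al. [2009], in which rare distortions of the decision reward honest reports.

Gradwohl and Feddersen [2018] show that transparency can destroy the influence of an advisory committee. Proposition 1 is a result of the same kind for arbitrary finite conversations. Antic et al. [2025] show how two players can sometimes reach their preferred decision while an observer hears everything. Han et al. [2025] show that an informative poll followed by a threshold rule is an approximate strong equilibrium when the second vote is binding. Theorem 3 also opens with such a poll, and it uses their observation that the Bayesian threshold is well separated from the expected tally in each state.

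Cheap talk can replace a mediator when players have private channels [Forges 1990; Ben-Porath 2003; Gerardi 2004]. Like Ben-Porath, we deter deviations by the threat of an inferior equilibrium. Lehrer and Sorin [1997] use public announcements from a device tailored to the game. That anonymous messages can create secret keys is due to Alpern and Schneider [1983], and Ishai et al. [2006] and Beimel et al. [2020] build secure computation on anonymity. We use their idea, but these results do not give an equilibrium of our game. Here any voter can tamper with any tally, and a voter who notices tampering may prefer to conceal it rather than trigger a punishment that also hurts him.

## 2 Preliminaries

**States and Signals.** There are $n$ *senders* (he) and one *receiver* (she). The state $\theta$ is drawn from a prior $\pi$ with full support on a finite set of at least two states. Given $\theta$, the senders observe independent signals $s_i\in\{0,1\}$ with $\Pr[s_i=1\mid\theta]=\rho_\theta\in(0,1)$. The numbers $\rho_\theta$ are distinct. Let $L$ and $H$ be the states with the smallest and largest $\rho_\theta$. Write $\Delta=\rho_H-\rho_L$ and $\underline\rho=\min\{\rho_L,1-\rho_H\}$.

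**Utilities.** The receiver either accepts ($a=1$) or rejects ($a=0$) a proposal. She gets $a\,v(\theta)$ and sender $i$ gets $a\,u_i(\theta)$, where all values $v(\theta),u_i(\theta)$ are nonzero and lie in $[-1,1]$. The senders share one function $u_i=u$ unless we say otherwise. The *default* $a_0$ is a fixed action that is optimal for the receiver under the prior.

**Repeated Polls.** In each round of a *$T$-round poll*, the senders simultaneously vote $0$ or $1$, and the sum of the votes is announced to everybody. After round $T$ the receiver acts. There is no other communication and no shared randomness. Our positive results use sequential equilibrium [Kreps and Wilson 1982], and our negative results hold for all Bayes Nash equilibria. An equilibrium is *symmetric* if all senders use the same strategy.

**Error.** A state is an *agreement state* if $u(\theta)$ and $v(\theta)$ have the same sign. The *error* is the probability that an agreement state occurs and the receiver takes the action that everybody dislikes. As in Chen [2026], a sequence of equilibria *aggregates information* if its error tends to $0$.

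**The Two-State Model.** Suppose that there are two states, and that everybody prefers acceptance in one and rejection in the other. Equilibria depend only on the products $\pi u$ and $\pi v$, each up to a positive factor. After relabeling and reweighting the prior, we may therefore assume
$$v(H)=u(H)=1,\qquad v(L)=-1,\qquad u(L)=-1/C,$$
where $C\ge1$ is the *conflict*. Put $\ell_1=\rho_H/\rho_L$, $\ell_0=(1-\rho_H)/(1-\rho_L)$ and $\kappa=\ell_1/\ell_0$. The conflict is *large* if $C>\kappa$. In Example 1, $C=5$ and $\kappa=4$.

## 3 Equilibria without Secrecy or without Repetition

In a *roll call*, the senders simultaneously send messages from arbitrary finite sets for a fixed finite number of rounds, and everybody sees who sent what.

**Proposition 1.** *In the two-state model with $C>\kappa$, in every equilibrium of every roll call, the probability of acceptance does not depend on the signals.*

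*Proof.* We consider only histories and messages of positive probability. Let $\Lambda(h)$ be the posterior odds of $H$ at a public history $h$. We show by backward induction that there is a number $a(h)$ such that

1. given $h$ and any signal profile compatible with $h$, the probability of acceptance is $a(h)$;
2. $a(h)=1$ if $\Lambda(h)>1$, and $a(h)=0$ if $\Lambda(h)<1$.

This holds after the last round. At an earlier $h$, the senders are independent given the state, so the next messages multiply the odds by a product $\prod_i\lambda_i(m_i)$. Call $i$ *active* if both of his signals are compatible with $h$ and lead to different message distributions. Then $\lambda_i$ takes at least two values.

Suppose $\lambda_i(m)>\lambda_i(m')$. By (2), $a(h,m,m_{-i})\ge a(h,m',m_{-i})$, and the inequality can be strict only if $\Lambda(h,m,m_{-i})\ge1$. Sender $i$'s own odds given $s_i$, $h$ and $m_{-i}$ arise from $\Lambda(h,m,m_{-i})$ by replacing the factor due to all his messages, which is at most $\ell_1$, by $\ell_{s_i}\ge\ell_0$. So whenever the inequality is strict, his odds are at least $1/\kappa>1/C$ and he strictly prefers acceptance. By (1), a type who sends $m'$ would then gain by sending $m$ and imitating a type who sends $m$ from then on. Hence the inequality is never strict.

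Two messages of an active sender with the same $\lambda_i$ can be compared with a third. It follows that the next value of $a$ does not depend on the messages of active senders. The other messages do not depend on signals, which gives (1) at $h$. Whatever the inactive senders say, some messages of the active senders weakly raise the odds and some weakly lower them. This gives (2). ∎

Under symmetric strategies the tally of one round is a sufficient statistic, so Proposition 1 contains the known unraveling of a single poll. Under asymmetric strategies the tally does hide information, but not enough.

**Proposition 2.** *In the two-state model with $C>\kappa$, there is a constant $c>0$ such that, for every $n$, every equilibrium of the one-round poll has error at least $c$.*

The proof is in Appendix A.7.

## 4 Repeated Polls and Equilibria

### 4.1 Equilibria in Repeated Polls

We now return to an arbitrary finite set of states.

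**Theorem 1 (Jury theorem for nonbinding polls).** *For any prior, signal probabilities and utilities $u,v$, there is $c>0$ such that, for all large $n$, the $523n$-round poll has a symmetric sequential equilibrium with error at most $e^{-cn}$.*

Theorem 1 is a special case of a result that also controls the decision in the other states. A *decision rule* $f$ assigns an acceptance probability $f(\theta)$ to each state.

**Definition 1.** A rule $f$ is *$\varepsilon$-admissible* if the following conditions hold.

- (A1) *Obedience:* $\mathbb E[fv]\ge\varepsilon$ and $\mathbb E[(1-f)v]\le-\varepsilon$.
- (A2) *Gain over the default:* $\mathbb E[(f-a_0)u_i\mid s_i]\ge\varepsilon$ for every $i$ and both signals.
- (A3) *Stakes:* $\pi(\theta)|u_i(\theta)|\ge\varepsilon$ for every $i$ and $\theta\in\{L,H\}$.

Condition (A3) only requires $\varepsilon$ to be small. Condition (A1) with $\varepsilon=0$ is necessary even with a mediator.

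**Theorem 2 (Polls replace the mediator).** *There is a constant $K$, depending only on the signal probabilities, with the following property. Let $0<\varepsilon\le1/2$, let $f$ be $\varepsilon$-admissible, let $m=\lceil K\log(1/\varepsilon)\rceil$, and let $n\ge m+6$.*

1. *The $(515m+1)$-round poll has a sequential equilibrium in which the acceptance probability in each state $\theta$ is within $\varepsilon$ of $f(\theta)$. The senders' utilities may differ.*
2. *If the senders share one utility function, the $523n$-round poll has a symmetric sequential equilibrium with the same guarantee.*

In particular, if $v$ takes both signs, the receiver can approach her full-information payoff whenever every sender type strictly prefers her informed decision to the default. The construction rests on the following use of a secret ballot.

**Example 2.** Two senders vote by tossing fair coins, and everybody else votes $0$. If the tally is $1$, both know which of them voted $1$, and nobody else does. They now share a secret bit, although all their communication was public. ∎

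**Key Attempts.** We need a version for four senders that resists tampering. Let $i_1,\dots,i_4$ be the group, with indices modulo $4$. Member $i_j$ draws a fair bit $k_j$ when he is first scheduled to vote. An attempt has eight rounds. For $j=1,\dots,4$:

- in round $2j-1$, sender $i_j$ votes $k_j$ and sender $i_{j+1}$ votes $1-k_{j+1}$;
- in round $2j$, sender $i_j$ votes $1-k_j$ and sender $i_{j+1}$ votes $k_{j+1}$.

The attempt *succeeds* if all eight tallies equal $1$. The common bit is then the group's *key*.

**Roles.** Senders $1,\dots,m$ are *reporters*. Six other senders form two disjoint triples $G$ and $G'$. For $i\le m$, the key $r_i$ belongs to $G\cup\{i\}$ and the key $r_i'$ to $G'\cup\{i\}$. For $m<i\le2m$, the key $r_i$ belongs to $G\cup\{1\}$ and $r_i'$ to $G'\cup\{2\}$. Let $\xi\in\{0,\dots,2^m-1\}$ have the binary digits $r_i\oplus r_i'$ for $m<i\le2m$. Lemma 1 supplies a function $F$ that maps $m$ reports to an acceptance probability.

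> **Algorithm 1 (The equilibrium strategies).** A sender with no instruction in a round votes $0$. After an *abort*, everybody votes $0$ and the receiver chooses $a_0$.
>
> 1. **Keys** ($512m$ rounds). Make up to $64m$ attempts, each for the first of the $4m$ keys that is still missing. Leftover rounds are ignored. Abort if a key is missing at the end.
> 2. **Reports** ($m$ rounds). In round $i$, reporter $i$ votes $s_i\oplus r_i\oplus r_i'$. Abort if the tally exceeds $1$. Otherwise call the tally $y_i$.
> 3. **Announcement** ($2m+1$ rounds). A triple *announces* a bit by all voting it, and the bit is read as $1$ exactly when the tally is at least $2$. First $G$ announces $r_1,\dots,r_{2m}$. From the bits as read, the members of $G'$ compute $\xi$ and $x_i=y_i\oplus r_i\oplus r_i'$. They announce $z=1$ if $\xi<2^mF(x)$, and $z=0$ otherwise. The receiver takes the action that she reads.

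**Remark on Theorem 2.** Algorithm 1 is a strategy profile, and nobody enforces it. Every sender is free to cast either vote in every round, and the receiver is free to ignore the announcement.

### 4.2 Proof Sketch for Theorems 1 and 2

The keys hide the reports, so the receiver learns only $z$, which she obeys by (A1). The function $F$ is close to $f$ and makes honest reporting strictly optimal (Lemma 1).

Each phase resists deviations for a different reason. In Phase 1, a lone deviator can spoil an attempt but cannot corrupt a key (Lemma 2), and by (A2) he does not want to spoil it. In Phase 2, he lacks one of the two keys for every report but his own, so each interference causes an abort with probability $1/2$. A few corrupted reports barely change the decision, so the risk is not worth taking. Each report occupies a single round, which leaves its author no chance to cover up an interference. Senders begin to learn the state only in Phase 3, when no single vote matters. The beliefs off the equilibrium path come from trembles that are much more likely in later rounds than in earlier ones (Lemma 3).

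For a symmetric equilibrium, the senders first allocate the roles by further polls. For Theorem 1, we use the rule that departs from the default exactly when everybody wants to. The full proofs are in Appendices A.1–A.5.

## 5 With Two States, a Few Rounds Are Enough

In Theorem 2, a smaller error requires more rounds. In the two-state model this is unnecessary. Let $e_n$ be the error of a receiver who observes all $n$ signals. It is exponentially small in $n$, and no equilibrium or mechanism has a smaller error.

**Theorem 3 (First-best rate in boundedly many rounds).** *There is a constant $K'$, depending only on $\rho_L$ and $\rho_H$, with the following property. In the two-state model with $C>\kappa$, there is $T\le K'\log C$ such that, for all large $n$, the $T$-round poll has a sequential equilibrium with error at most $C^{K'}e_n$. In this equilibrium, all but at most $K'\log C$ senders vote their signals in the first round.*

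**Proof Sketch.** The first round is an informative poll of everybody except the reporters. The receiver accepts if the tally reaches her Bayesian threshold, and she rejects if it falls well short. After a narrow defeat the senders run Algorithm 1, which almost always finds the right decision.

A first-round vote for the proposal now matters in two events. It can turn a clear defeat into a narrow one, which helps in state $H$. It can also turn a narrow defeat into a win, which hurts in state $L$. Widening the band of narrow defeats makes the first event geometrically less likely. A band of width $O(\log C)$ therefore offsets the senders' bias and makes informative voting strictly optimal. The full proof is in Appendix A.6.

## 6 Conclusion and Future Work

The failure of nonbinding elections to aggregate information depends on holding only one vote. Repeated secret ballots aggregate information for any conflict, with no commitment, mediator or private channel. With two states, a number of rounds independent of the electorate attains the first-best rate.

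These are existence results. Uninformative equilibria remain, our strategies require a good deal of coordination, and we do not consider deviations by coalitions. We also assume binary signals and a known number of voters.

Three questions remain open. We do not know whether the number of rounds in Theorem 3 must grow with $C$, since Proposition 2 excludes only one round. We do not know whether a bounded number of rounds suffices in Chen's three-state model. Finally, a mediator does not need (A2), and it would be interesting to know whether polls do.

## A Full Proofs

Let $\gamma$ be one fifth of the smallest gap between two of the $\rho_\theta$. Put $\delta=\varepsilon/8$ and $\beta=2e^{-2\gamma^2m}/\underline\rho$. Choose $K$ so large that, for all $\varepsilon\le1/2$,
$$\gamma m\ge2,\quad \beta+2^{-m}\le\frac\varepsilon8,\quad 2\beta+2^{-m}<\frac{\delta\varepsilon\Delta}{2m},\quad 2^{3-\gamma m}<\frac\varepsilon8,\quad e^{-m/3}\le\frac\varepsilon4. \tag{1}$$

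A sender's *initial information* is what he knows when Algorithm 1 starts. For a non-reporter, Appendices A.1–A.4 use only two properties of this information: the reporters' signals are independent of it given $\theta$, and (A2) holds conditional on it. We need this generality in Appendix A.6.

### A.1 The Function F

**Lemma 1.** *There is a function $F:\{0,1\}^m\to[0,1]$, whose values are multiples of $2^{-m}$, with the following properties.*

1. *Let $x$ be obtained from $(s_1,\dots,s_m)$ by flipping a fixed set of at most $\gamma m$ coordinates. Conditional on $\theta$ and on any one sender's initial information, the mean of $F(x)$ is within $\varepsilon/4$ of $f(\theta)$.*
2. *Suppose the proposal is accepted with probability $F(x)$, and the reports other than $x_i$ are truthful except for at most one fixed flipped coordinate. Then reporter $i$ strictly prefers $x_i=s_i$.*

*Proof.* Let $\hat\theta(x)$ be a state whose $\rho_\theta$ is closest to the average of $x$. Define
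$$b_i(H)=\frac{\varepsilon}{2\pi(H)u_i(H)},\qquad b_i(L)=-\frac{\varepsilon}{2\pi(L)u_i(L)},$$
and $b_i(\theta)=0$ in the other states. By (A3), $|b_i|\le1/2$. Let $F(x)$ be
$$(1-\delta)f(\hat\theta(x))+\delta\Big(\frac12+\frac1m\sum_{i=1}^m x_i\,b_i(\hat\theta(x))\Big),$$
rounded down to a multiple of $2^{-m}$.

Call the signals *typical* if the average of $s_1,\dots,s_m$ is within $\gamma$ of $\rho_\theta$. By Hoeffding's inequality, this fails with probability at most $\beta$, even conditional on $\theta$ and one signal. If the signals are typical and at most $\gamma m$ are flipped, then $\hat\theta(x)=\theta$. So the mean in part 1 is within $\delta+2^{-m}+\beta\le\varepsilon/4$ of $f(\theta)$.

For part 2, when the signals are typical, changing $x_i$ from $0$ to $1$ changes $F$ by $\delta b_i(\theta)/m$, up to $2^{-m}$. Reporter $i$'s expected gain from this change is therefore within $2\beta+2^{-m}$ of
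$$\frac\delta m\,\mathbb E[u_ib_i\mid s_i]=\frac{\delta\varepsilon}{2m}\cdot\frac{\Pr[s_i\mid H]-\Pr[s_i\mid L]}{\Pr[s_i]}.$$
This is at least $\delta\varepsilon\Delta/(2m)$ if $s_i=1$ and at most $-\delta\varepsilon\Delta/(2m)$ if $s_i=0$. The claim follows from (1). ∎

### A.2 Keys

A *fault* is a vote to which Algorithm 1 assigns probability zero. A member's first scheduled vote in an attempt defines his bit $k_j$ and is never a fault.

**Lemma 2.** *An attempt without faults succeeds with probability $1/8$, and given success the key is uniform. An attempt in which exactly one sender commits faults fails.*

*Proof.* Without faults, the tallies are $1\pm(k_j-k_{j+1})$. So the attempt succeeds exactly when the four bits agree.

Now suppose that an attempt succeeds and that nobody except possibly $d$ commits a fault. Take any $j$ with $d\notin\{i_j,i_{j+1}\}$. These two members cast a total of two votes for $1$ in rounds $2j-1$ and $2j$. Hence $d$ votes $0$ in both rounds, and $k_j=k_{j+1}$. A cycle stays connected when one vertex is removed, so all members other than $d$ have the same bit $k$. In each round where $d$ is scheduled, a tally of $1$ forces him to cast the vote prescribed for the bit $k$. So $d$ commits no fault. ∎

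### A.3 Beliefs

A round of an attempt is *quiet* if its tally and all earlier tallies of that attempt equal $1$. A report round is *quiet* if its tally is at most $1$. A sender becomes *tainted*, and stays so, once he has committed

- a fault in a quiet round of an attempt, or
- faults in two quiet report rounds of other senders.

Each sender knows whether he is tainted. The receiver and the untainted senders follow Algorithm 1, and after an abort everybody does. The next lemma specifies the rest of the assessment. An *observer* is the receiver or an untainted sender.

**Lemma 3.** *The behavior of tainted senders before an abort, and consistent beliefs, can be chosen so that these senders have no profitable one-shot deviation and the following hold for every observer.*

1. *The observer is sure that no other sender committed a fault in a quiet round, except possibly in the observer's own report round. In particular, he is sure that no other sender is tainted.*
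2. *What he sees in Phases 1 and 2, or after an abort, leaves his belief about the state and the signals unchanged. Throughout Phase 2, he regards $\xi$ and the keys of future reports that he does not hold as uniform, and as independent of each other, the state and the signals.*
3. *The receiver is sure that every announced bit was read correctly.*

*Proof.* Let $T$ be the horizon. For small $\eta>0$, put $\eta_t=\eta^{(n+1)^{T-t}}$. Then
$$\eta_t=\eta\prod_{t'>t}\eta_{t'}^{\,n}. \tag{2}$$
Perturb the prescribed behavior by reversing each deterministic vote in round $t$ with probability $\eta_t$, independently of everything else. The receiver trembles with probability $\eta$. Treat each unspecified information set as a separate agent, who has his sender's utility and must give each vote probability at least $\eta_t$. Choose a Nash equilibrium of the game among these agents. Let $\eta\to0$ along a sequence on which strategies and beliefs converge. The limit is consistent, and by continuity none of these agents can gain by deviating.

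Fix an information set of an observer. Weight histories by their probabilities, omitting the observer's own moves. Let $E_t$ be the set of histories through round $t$ that agree with his observations and contain none of the faults excluded in part 1. Let $w_t$ be its weight.

On $E_t$, no other sender is tainted. The others' votes are therefore those of Algorithm 1, with noise that does not depend on signals. Failed attempts involve only discarded bits. A successful attempt has the same tallies for both values of its key. Every report of another sender, and every digit of $\xi$, is masked by a separate key that the observer does not hold. So part 2 holds conditional on $E_t$.

Suppose round $t$ is quiet and is not the observer's report round. Given $E_{t-1}$ and his own vote, the observed tally arises without faults of others with probability at least $1/2-o(1)$. In an attempt this holds because he is untainted and at most one new bit has to match. In a report round it holds because the report is uniform. Hence $w_t=\Omega(w_{t-1})$, while the histories whose first excluded fault is in round $t$ have weight at most $n\eta_tw_{t-1}$. In every later round $t'$ we have $w_{t'}=\Omega(\eta_{t'}^{\,n}w_{t'-1})$. By (2), these excluded histories have conditional probability $O(\eta)$ at the information set. Summing over $t$ proves parts 1 and 2.

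For part 3, argue round by round. The receiver gives both values of the next announced bit probability bounded away from zero. For the keys this holds because they are uniform given her observations, and for $z$ it follows from (A1) and Lemma 1. A tally $\tau$ needs $\tau$ faults if the bit is $0$, and $|\tau-3|$ faults if it is $1$. The value as read needs strictly fewer. So the other value has relative weight $O(\eta_t)$, and (2) applies again. ∎

### A.4 Proof of Theorem 2, Part 1

In a finite game with perfect recall, a consistent assessment without profitable one-shot deviations is a sequential equilibrium [Hendon et al. 1996]. After an abort, votes have no effect. By Lemma 3, it remains to check the receiver and the untainted senders.

**The receiver.** After an abort she holds her prior, so $a_0$ is optimal. Otherwise she believes that she has seen the true values of $s_i\oplus r_i\oplus r_i'$, of $r_1,\dots,r_{2m}$ and of $z$. Since the keys $r_i'$ remain secret, everything before $z$ is independent of the state, the signals and $\xi$. Her belief thus depends only on $z$. By Lemma 1, $\Pr[z=1\mid\theta]$ is within $\varepsilon/4$ of $f(\theta)$. By (A1), she strictly prefers to follow $z$.

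**The senders.** Fix an untainted sender $d$. He believes that the others are untainted, so he expects them to follow Algorithm 1 whatever he does. We show by backward induction that following it is optimal among all his continuation strategies. Let $U_0$ and $U_f$ be the means of $a_0u_d$ and $fu_d$ given his initial information. By (A2), $U_f\ge U_0+\varepsilon$.

*Phase 3.* By Lemmas 2 and 3, he believes that the members of each triple hold the same keys. His vote cannot change how any bit is read, so he is indifferent.

*Phase 2.* He believes that at most two reports are flipped: his own, and one in whose round he voted $1$. By Lemma 1, following the algorithm gives him at least $U_f-\varepsilon/4$.

In his own report round, either vote leaves him untainted. By induction he follows the algorithm afterwards, and by Lemma 1 he prefers to report truthfully.

Suppose he votes $1$ in another sender's round and then continues arbitrarily. Each such interference causes an abort with probability $1/2$, and otherwise flips that report. Given his initial information, what he sees and does in this phase is independent of the state, the other signals and $\xi$. The phase ends without an abort with probability at most $1/2$. He survives more than $\gamma m-2$ further interferences with probability at most $2^{2-\gamma m}$. In every other case without an abort, at most $\gamma m$ reports are flipped, and Lemma 1 bounds his expected utility by $U_f+\varepsilon/4$. The deviation therefore yields at most
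$$\tfrac12U_0+\tfrac12\big(U_f+\tfrac\varepsilon4\big)+2\cdot2^{2-\gamma m}<U_f-\tfrac\varepsilon4.$$

*Phase 1.* Let $U^*$ be his expected utility when all keys are obtained and everybody follows the algorithm. It does not depend on the values of the keys he holds, and $U^*\ge U_f-\varepsilon/4>U_0$. Following the algorithm gives him $U_0+p(U^*-U_0)$, where $p$ is the probability of obtaining all keys. This probability is weakly larger if the current attempt succeeds than if it fails.

In an ignored round, or once the current attempt has had a tally other than $1$, his vote is irrelevant. Otherwise, a fault makes the attempt fail by Lemma 2. From the next attempt on, he then faces the same decision problem as an untainted sender who saw this attempt fail. By induction, he cannot do better there than follow the algorithm, so the fault does not help. Finally, at his first scheduled vote, the distribution of the other members' bits is invariant under complementing all of them. Both votes give the same probability of success, so he is willing to randomize.

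**The outcome.** By Hoeffding's inequality, $64m$ attempts yield fewer than $4m$ keys with probability at most $e^{-m/2}$. So the acceptance probability in state $\theta$ is within $\varepsilon/4+e^{-m/2}\le\varepsilon/2$ of $f(\theta)$. ∎

### A.5 Proofs of Theorem 2, Part 2, and Theorem 1

*Proof of Theorem 2, part 2.* We put two phases before Algorithm 1.

- *Naming* ($6n$ rounds). While $k\ge1$ names remain, each unnamed sender votes $1$ with probability $1/k$, and named senders vote $0$. If the tally is $1$, the sender who voted $1$ takes the next name. Leftover rounds are ignored. Abort if a name remains at the end.
- *Rotation* ($2n$ rounds). Everybody votes by a fair coin. The parities of the tallies form an integer in $[0,4^n)$. Abort if it is at least $n\lfloor4^n/n\rfloor$. Otherwise add it to all names modulo $n$, and let the new names determine the roles.

The rotation is a jointly controlled lottery [Aumann and Maschler 1995]: no single sender can affect its distribution. The total length is at most $523n$, and any remaining rounds are ignored.

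Call a naming round quiet if it assigns a name, and let a fault in such a round taint its author. Given the vote of an untainted observer, a tally of $1$ arises without faults with probability at least $1/e-o(1)$. So the proof of Lemma 3 applies unchanged. The game among tainted agents is invariant under permutations of the senders, so by Nash's theorem we may choose a symmetric equilibrium of it.

Every sender's role is uniform, whatever his name. Each role is worth more than $U_0$ by Appendix A.4. So in the naming phase, a sender who will follow the algorithm wants only to maximize the probability that all names are assigned. This probability is weakly larger when fewer names remain. There are three cases.

- An unnamed sender with $k\ge2$ is indifferent, since both votes give a tally of $1$ with probability $(1-1/k)^{k-1}$.
- The last unnamed sender can only waste a round by voting $0$.
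- A named sender who votes $1$ either wastes the round or uses up a name. In the second case, the unnamed senders outnumber the remaining names from then on. When one name remains, at least two of them vote $1$, so an abort is certain.

No deviation helps. Each naming round assigns a name with probability at least $1/3$, so by Hoeffding's inequality naming fails with probability at most $e^{-n/3}$. Rotation fails with probability at most $n4^{-n}$. By (1), these add at most $\varepsilon/2$ to the bound of Appendix A.4. ∎

*Proof of Theorem 1.* Let $D$ be the set of agreement states in which everybody prefers $1-a_0$. If $D$ is empty, the equilibrium in which all senders vote $0$ and the receiver chooses $a_0$ has error zero. Otherwise let $f=1-a_0$ on $D$ and $f=a_0$ elsewhere. This rule is correct in every agreement state.

If $a_0=0$, then $\mathbb E[fv]>0$ and $\mathbb E[(1-f)v]=\mathbb E[v]-\mathbb E[fv]<0$. The case $a_0=1$ is symmetric. Moreover, $(f-a_0)u$ is positive on $D$ and zero elsewhere. So $f$ is $\varepsilon$-admissible for all small $\varepsilon$. Apply part 2 of Theorem 2 with $\varepsilon=e^{-n/(2K)}$. ∎

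### A.6 Proof of Theorem 3

Constants in $O(\cdot)$ depend only on $\rho_L$ and $\rho_H$. The notation $o(1)$ refers to $n\to\infty$ with everything else fixed.

**Parameters.** Define $q$ by $\ell_1^q\ell_0^{1-q}=1$. As in Han et al. [2025, Lemma 5], $\rho_L<q<\rho_H$. Indeed, the increasing function $t\mapsto t\log\ell_1+(1-t)\log\ell_0$ is a positive Kullback–Leibler divergence at $\rho_H$ and the negative of one at $\rho_L$. Put
$$\phi=\frac{\rho_H(1-q)}{(1-\rho_H)q}\in(1,\kappa),\qquad W=\lceil\log_\phi(C\kappa)\rceil.$$
Then $W=O(\log C)$ and $\kappa^W=C^{O(1)}$. Let $\varepsilon=C^{-K_1}$ for a large constant $K_1$, let $m$ be as in Theorem 2, and let $N=n-m$.

Let $\Lambda(x)=\frac{\pi(H)}{\pi(L)}\ell_1^x\ell_0^{N-x}$, and let $x^*$ be the least integer with $\Lambda(x^*)\ge1$. Then $\Lambda(x^*)<\kappa$ and $x^*/N\to q$. If $Y$ counts the ones among $N$ or $N-1$ signals and $y-x^*$ is bounded, the binomial formula gives
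$$\frac{\Pr[Y=y+1\mid H]}{\Pr[Y=y\mid H]}\to\phi,\qquad \frac{\Pr[Y=y+1\mid L]}{\Pr[Y=y\mid L]}\to\frac\phi\kappa. \tag{3}$$

The number $C\Lambda(x^*)\phi^{-w}$ exceeds $1/\ell_0$ at $w=0$ and is less than $1$ at $w=W$. So it crosses $\ell_0^{-1/2}$ between two consecutive integers, where its values differ by at most $\phi\ell_0^{-1/2}$. By mixing these two integers, we obtain a random $w\in\{0,\dots,W\}$, generated by $O(1)$ fair bits, such that
$$J:=C\Lambda(x^*)\,\mathbb E[\phi^{-w}]\in\big[\ell_0^{-1/3},\,\ell_0^{-2/3}\big]. \tag{4}$$

**Strategies.** In round 1, the $m$ reporters vote $0$ and the other $N$ senders vote their signals. Let $X$ be the tally.

- If $X\ge x^*$, play stops and the receiver accepts.
- Otherwise the senders draw $w$ by parities, as in Appendix A.5. If $X<x^*-w$, play stops and the receiver rejects.
- If $x^*-w\le X<x^*$, they run Algorithm 1 for prior odds $\Lambda(X)$ and the rule $f(H)=1$, $f(L)=0$.

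A stop is treated like an abort: everybody votes $0$, and later tallies are ignored. The horizon is $515m+O(1)=O(\log C)$.

**After round 1.** Call round 1 quiet if $X<x^*$, and let a fault in a quiet first round taint its author. Given an untainted observer's vote, the observed tally of a quiet first round has positive probability without faults. So Lemma 3 extends. When $X\le N$, the receiver's odds are $\Lambda(X)$. When $X>N$, the explanations with the fewest trembles give odds $\Lambda(N)$. Her actions after a stop are therefore optimal. No sender can affect the distribution of $w$.

When Algorithm 1 is run, $\kappa^{-W}\le\Lambda(X)<1$, so the default is rejection. Every untainted sender gives $H$ probability at least $\underline\rho\,\kappa^{-W}/2$. Hence $f$ is $\varepsilon$-admissible if $K_1$ is large. The reporters' signals are independent of the first round given the state, so Appendix A.4 applies. In each state, Algorithm 1 errs with probability at most $\varepsilon$, and with probability at most $\varepsilon/\underline\rho$ conditional on one signal.

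**Round 1.** Fix a sender with signal $s$, and let $Y$ be the tally of the others. He loses $1$ from rejection in $H$ and $1/C$ from acceptance in $L$. We multiply his expected losses by $\Pr[s]$. If he votes $b$, the loss from the cases in which play stops is
$$\mathcal L(b)=\pi(H)\Pr[s\mid H]\Pr[Y+b<x^*-w\mid H]+\tfrac1C\,\pi(L)\Pr[s\mid L]\Pr[Y+b\ge x^*\mid L].$$
His total loss is at least $\mathcal L(b)$, whatever he does later. Put $Z=\frac1C\pi(L)\Pr[s\mid L]\Pr[Y=x^*-1\mid L]$.

The odds of $H$ given $Y=x^*-1$ are $\Lambda(x^*)/\ell_1$ for a non-reporter and $\Lambda(x^*)\ell_0/\ell_1$ for a reporter. By (3),
$$\frac{\mathcal L(0)-\mathcal L(1)}{Z}=\begin{cases}(\ell_s/\ell_1)\,J-1+o(1)&\text{for a non-reporter,}\\ \ell_0(\ell_s/\ell_1)\,J-1+o(1)&\text{for a reporter.}\end{cases}$$
By (4), $J\ge\ell_0^{-1/3}>1$ and $J/\kappa<\ell_0J\le\ell_0^{1/3}<1$. So for large $n$, the prescribed vote lowers $\mathcal L$ by at least $\nu Z$ in all four cases, where $\nu=(1-\ell_0^{1/3})/2$.

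It remains to bound the loss that a compliant sender suffers from errors of Algorithm 1. These require $x^*-W-1\le Y\le x^*-1$. By (3), for large $n$, a certain error at one such value of $Y$ would cost at most $C\kappa Z$ in state $H$ and at most $\kappa^WZ$ in state $L$. The additional loss is therefore at most
$$(\varepsilon/\underline\rho)(W+1)(C\kappa+\kappa^W)Z.$$
This is less than $\nu Z$ if $K_1$ is large. So the prescribed first-round vote is strictly optimal.

**The error.** The rule that accepts exactly when $X\ge x^*$ has error $e_N$. The equilibrium makes an additional error only if Algorithm 1 accepts in state $L$. By (3), this has probability at most $\varepsilon W\kappa^W\pi(L)\Pr[X=x^*\mid L]\le e_N$. So the error is at most $2e_N$.

Finally, $e_k=\sum_{\mathbf s}\min_\theta\pi(\theta)\Pr[\mathbf s\mid\theta]$, where $\mathbf s$ ranges over $\{0,1\}^k$. Hence $e_{k+1}\ge e_k\sum_s\min_\theta\Pr[s\mid\theta]=(1-\Delta)e_k$. It follows that $2e_N\le2(1-\Delta)^{-m}e_n=C^{O(1)}e_n$. ∎

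### A.7 Proof of Proposition 2

We use three standard facts about the distribution $P$ of a sum of independent Bernoulli variables with parameters $p_i\in(0,1)$; see Pitman [1997].

- $P$ is strictly log-concave, and its modes are within $1$ of its mean.
- If its standard deviation $\sigma$ tends to infinity, then $P$ differs uniformly by $o(1/\sigma)$ from the normal density with the same mean and variance.
- As a function of the odds $p_i/(1-p_i)$, the ratio $P(x+1)/P(x)$ is homogeneous of degree one and nondecreasing in each of them. (It is a ratio of consecutive elementary symmetric polynomials, and monotonicity follows from Newton's inequalities.)

Suppose that a sequence of equilibria has error tending to $0$. The likelihood ratio of each vote lies in $[\ell_0,\ell_1]$. Discard the senders whose vote is deterministic, and let $k$ senders remain. Let $P_\theta$ and $\mu_\theta$ be the distribution and mean of their tally, and let $\sigma$ be its standard deviation in $L$. Its standard deviation in $H$ is within a constant factor of $\sigma$. By exchanging the two ballots, assume $\mu_H\ge\mu_L$.

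Let $a(x)$ be the acceptance probability and $\Lambda(x)$ the posterior odds at tally $x$. By the third fact,
$$1/\kappa\le\Lambda(x+1)/\Lambda(x)\le\kappa. \tag{5}$$

**Step 1: the main threshold.** We have $\sigma\to\infty$. Otherwise, along a subsequence, the probabilities in $L$ of the senders' less likely votes have a bounded sum. The profile of their more likely votes then has probability bounded below in both states, and so the error is bounded below. By the second fact, we must also have $(\mu_H-\mu_L)/\sigma\to\infty$.

On $I=[\mu_L+1,\mu_H-1]$, the function $\Lambda$ is strictly increasing. Let $x^*$ be the least integer in $I$ with $\Lambda(x^*)\ge1$. Within $I$, we have $a=0$ below $x^*$ and $a=1$ above it. Since the error vanishes, the normal approximation shows that $x^*$ exists and that $(x^*-\mu_L)/\sigma$ and $(\mu_H-x^*)/\sigma$ tend to infinity.

**Step 2: the senders' incentives.** Put $Q_\theta(x)=\pi(\theta)(k-x)P_\theta(x)$, so that $Q_H/Q_L=\Lambda$. No sender gains by always voting $1$. Adding these $k$ constraints gives
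$$\sum_{x=0}^{k-1}\big(a(x+1)-a(x)\big)\Big(Q_H(x)-\tfrac1CQ_L(x)\Big)\le0. \tag{6}$$

Each $Q_\theta$ is log-concave. Since $k-\mu_\theta$ is at least the variance, the factor $k-x$ is asymptotically constant within $O(\sigma)$ of $\mu_\theta$. So $Q_\theta$ falls by a constant factor over a distance $\lceil\sigma\rceil$ on either side of $\mu_\theta$, and by log-concavity it falls at least as fast farther out. Consequently $Q_L(x^*-1)\ge Q_L(x^*)$. Also, uniformly,
$$Q_L(x)=o(Q_L(x^*))\ \text{ for }x\ge\mu_H-2,\qquad Q_H(x)=o(Q_H(x^*))\ \text{ for }x\le\mu_L+2.$$

By (5), $\Lambda(x^*-1)\ge1/\kappa$ and $1\le\Lambda(x^*)<\kappa$. The terms $x=x^*-1$ and $x=x^*$ of (6) therefore add up to at least $(1/\kappa-1/C)\,Q_L(x^*)$.

**Step 3: the other terms are negligible.** Let $x_+$ be the first $x>x^*$ with $a(x+1)\ne a(x)$, if there is one. Then $x_+\ge\mu_H-2$ and $a(x_++1)<1$, so (5) gives $\Lambda(x_+)\le\kappa$. Thus $Q_L(x_+)$ and $Q_H(x_+)$ are both $o(Q_L(x^*))$. By unimodality, both functions are nonincreasing from $x_+$ on. Since $0\le a\le1$, summation by parts bounds the terms with $x\ge x_+$ by $Q_H(x_+)+Q_L(x_+)=o(Q_L(x^*))$ in total.

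Similarly, let $x_-$ be the last $x<x^*-1$ with $a(x+1)\ne a(x)$, if there is one. Then $x_-\le\mu_L+2$ and $a(x_-)>0$, so $Q_L(x_-)\le Q_H(x_-)=o(Q_L(x^*))$. The same argument bounds the terms with $x\le x_-$.

Since $C>\kappa$, the left side of (6) is eventually positive, a contradiction. ∎
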